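# Conformal nets for quantum doubles of subfactors up to index 5¼, and for their graded extensions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *net* means a completely rational conformal net. A modular category is *realized* if it is braided equivalent to $\operatorname{Rep}\mathcal A$ for a net $\mathcal A$. The quantum double of a finite depth subfactor is the Drinfeld center $Z(\mathcal F)$ of its even part $\mathcal F$.

**Previous results.**

* Bischoff [B] realized the doubles of all subfactors of index less than 4, of the 3311 subfactor, and of one of the two complex conjugate 2221 subfactors. He left the other 2221 open, for lack of a net with the reverse braiding of $(G_2)_3$. The recent construction of reverse categories by Dong, Li, Ren and Wang [DLRW] treats affine types A–E.
* Xu [X2] treated the second Bisch–Haagerup fish and the $3^{\mathbb Z_2\times\mathbb Z_2}$ subfactor. He observed that his net lacks the $\mathbb Z_3$ symmetry needed for the 4442 subfactor, and that the reconstruction program requires a net which has it.
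* Evans and Gannon [EG2] realized all twisted doubles of finite groups. This covers the indices 4 and 5.
* In 2026 the Haagerup double was realized independently by Huang [H], Riesen and Jiao; see [DJX, Ar].

Call a subgroup $S\le\operatorname{Aut}^{\rm br}(\mathcal C)$ *implemented* if there are a net $\mathcal A$ with $\operatorname{Rep}\mathcal A\simeq\mathcal C$ and a finite group of automorphisms of $\mathcal A$ whose image in $\operatorname{Aut}^{\rm br}(\mathcal C)$ contains $S$. Call $\mathcal C$ *fully implemented* if this holds for $S=\operatorname{Aut}^{\rm br}(\mathcal C)$.

**Theorem 1.** Let $\mathcal F$ be the even part of a finite depth subfactor of index at most $5\frac14$. Suppose that, up to duality, the subfactor is not extended Haagerup, Asaeda–Haagerup, 2D2, $3^{\mathbb Z_4}$, or the third Bisch–Haagerup fish.

(a) $Z(\mathcal F)$ is realized.

(b) If the index is not 4 or 5, then $Z(\mathcal F)$ is fully implemented. Moreover, for every finite group $G$, the center of every $G$-graded extension and of every $G$-equivariantization of $\mathcal F$ is realized.

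**Theorem 2.** Let $p,q$ be odd primes. Every unitary modular category of dimension $p^aq^b$ is realized. In particular, so is the center of every unitary fusion category of dimension $p^aq^b$.

**What is new.** To my knowledge, the following are new.

* In (a), the **4442 subfactor** and the **second 2221 subfactor**. These answer the questions of Xu and Bischoff above.
* Statement (b). Already below index 4 it strengthens the main theorem of [B], from the even parts to all their graded extensions. Some Tambara–Yamagami extensions were known [B2].
* Theorem 2 beyond the group-theoretical case, for instance for the categories of dimension $pq^2$ in [JL].

I do not settle the five excluded subfactors.

## 2. Results used

Write $\mathcal C(\mathfrak g,k)$ and $\mathcal A(\mathfrak g,k)$ for the affine category and net at level $k$.

**(T1) Extensions** [BKL, CGGH]. Every connected étale algebra $R$ in $\mathcal C=\operatorname{Rep}\mathcal A$ defines a net extending $\mathcal A$. Its category is the *condensation* $\mathcal C_R^0$ of local modules, of dimension $\dim\mathcal C/(\dim R)^2$. So realized categories are closed under products and condensation.

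A group $J$ of invertible sectors with trivial twists carries a unique étale algebra structure. This gives the simple current extension $\mathcal A\rtimes J$. By uniqueness, a finite automorphism group preserving $J$ lifts to a finite automorphism group of $\mathcal A\rtimes J$, containing the dual group $\hat J$. The sectors of $\mathcal A\rtimes J$ lie over the $J$-orbits of sectors centralizing $J$. If an orbit has cyclic stabilizer $J_0$, the sectors over it form a $\hat J_0$-torsor, on which $\hat J$ acts by restriction.

**(T2) Gaugings.** A *$G$-gauging* of a modular category $\mathcal C$ is an equivariantization $X^G$, where $X$ is a faithfully graded braided $G$-crossed fusion category with $X_e=\mathcal C$. Equivalently, it is a nondegenerate braided fusion category with a Tannakian subcategory $\operatorname{Rep}G$ whose regular algebra has condensation $\mathcal C$ [DGNO].

The center of a $G$-extension of $\mathcal F$ is a $G$-gauging of $Z(\mathcal F)$ [GNN]. So is the center of $\mathcal F^G$, since $\mathcal F^G$ is Morita equivalent to $\mathcal F\rtimes G$.

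By [ENO1], the categories $X$ are classified by maps $BG\to B\mathrm{Pic}(\mathcal C)$. The nontrivial homotopy groups of the target are the finite groups $\pi_1=\operatorname{Aut}^{\rm br}(\mathcal C)$ and $\pi_2=\operatorname{Inv}(\mathcal C)$, and $\pi_3=\mathbb C^\times$. Also, $\operatorname{Aut}^{\rm br}Z(\mathcal F)$ is the Brauer–Picard group of $\mathcal F$.

**(T3) Orbifolds** [X1, Mü]. If $\Gamma\le\operatorname{Aut}\mathcal A$ is finite, then $\mathcal A^\Gamma$ is a net. Its category is a $\Gamma$-gauging of $\operatorname{Rep}\mathcal A$ for the natural action. Conversely, a net whose category is a gauging is the corresponding orbifold of its extension by the regular algebra. Every $Z(\mathrm{Vec}_G^\omega)$ is realized [EG2].

**(T4) Vertex operator algebras.** A simple unitary strongly rational VOA is completely unitary and generates a net with the same braided category [O]. Unitary automorphisms act on the net [CKLW], and permute sectors as they permute modules. Extensions by connected étale algebras are again unitary [CGGH].

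**(T5) Witt classes** [DMNO]. Condensation preserves the Witt class. Each class contains a unique category with no nontrivial connected étale algebra, and this is a condensation of every member of the class. Witt trivial categories are centers. Finally, $Z(\mathcal C_R)\simeq\mathcal C\boxtimes(\mathcal C_R^0)^{\rm rev}$.

## 3. A criterion for realizing gaugings

Killing cohomology classes on a finite cover is a known device; see for example [WWW]. Here it shows that only the image of $G$ in $\operatorname{Aut}^{\rm br}(\mathcal C)$ matters.

**Proposition 3.** A gauging $X^G$ of $\mathcal C$ is realized if and only if the image of $G$ in $\operatorname{Aut}^{\rm br}(\mathcal C)$ is implemented.

*Proof.* "Only if" is (T3). For a surjection $\pi:H\to G$ of finite groups, let $\pi^*X=\bigoplus_{h\in H}X_{\pi(h)}$. We first show:

$$X^G\text{ is realized}\iff(\pi^*X)^H\text{ is realized}.\tag{1}$$

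Suppose $X^G$ is realized. Then so is $X^G\boxtimes Z(\mathrm{Vec}_H)=(X\boxtimes\mathrm{Vec}_H)^{G\times H}$. Let $\Delta$ be the graph of $\pi$. Modules over the algebra $\operatorname{Fun}((G\times H)/\Delta)$ are the $\Delta$-equivariant objects. The local ones are those supported in degrees belonging to $\Delta$. So this condensation is $(\pi^*X)^H$.

Conversely, the group algebra $\bigoplus_{m\in\ker\pi}\mathbf 1_m$, with $H$ acting by conjugation, is a connected étale algebra in $(\pi^*X)^H$. Its modules are the $H$-equivariant objects of $X$. The double braiding with $\mathbf 1_m$ acts by the equivariant structure of $m$. So the local modules are those on which $\ker\pi$ acts trivially, and they form $X^G$. This proves (1).

Next, *every class in $H^i(H,T)$, with $i\ge2$ and $T$ a torsion module, dies on some finite cover of $H$.* Indeed, write $H$ as a quotient of a free profinite group. That group has cohomological dimension at most one, and its cohomology is the colimit of that of its finite quotients. The statement also applies to $H^i(H,\mathbb C^\times)=H^i(H,\mathbb Q/\mathbb Z)$.

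Now let $\Gamma\le\operatorname{Aut}\mathcal A$ implement the image $S$ of $G$. Shrinking $\Gamma$, assume its image is $S$. Write $\operatorname{Rep}\mathcal A^\Gamma=Y^\Gamma$. The pullbacks of $X$ and $Y$ to $H=G\times_S\Gamma$ have classifying maps that agree on $\pi_1$. The successive obstructions to a homotopy between them lie in $H^2(H,\operatorname{Inv}\mathcal C)$ and $H^3(H,\mathbb C^\times)$. After passing to a finite cover twice, the pullbacks become equivalent. Apply (1) to $Y$, and then to $X$. ∎

**Corollary 4.** Suppose $S\le\operatorname{Aut}^{\rm br}(\mathcal Z)$ preserves a Tannakian subcategory $\mathcal T$ of a modular category $\mathcal Z$. If the condensation $\mathcal C$ by $\mathcal T$ is fully implemented, then $S$ is implemented.

*Proof.* Choose a finite cover $H\to S$ killing the obstructions, in $H^3$ and $H^4$, to the existence of a gauging $Y^H$ of $\mathcal Z$. The subcategory $\mathcal T^H\subset Y^H$ is Tannakian, and its condensation is $\mathcal C$. So $Y^H$ is also a gauging of $\mathcal C$, hence is realized. Now apply the "only if" part of Proposition 3. ∎

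## 4. Hidden automorphisms for $SU(5)_5$ and $SU(2)_{16}$

In this section $(n,k)$ is $(5,5)$ or $(2,16)$. Roots of $\mathfrak{sl}_n$ have squared length 2, $\rho$ is the Weyl vector, the $\omega_j$ are the fundamental weights, and $\omega_0=0$. What distinguishes these levels is the identity

$$|\rho/n|^2=\frac{n^2-1}{12n}=\frac2k .$$

Let $B=\bigoplus_{j=0}^{n-1}L_k(k\omega_j)$ be the simple current extension of the affine VOA of $\mathfrak{sl}_n$ at level $k$, and let $\mathcal D_n=\operatorname{Rep}B$. We have $B_1=\mathfrak{sl}_n$, and the central charge is $c=k(n^2-1)/(k+n)$.

The simple objects of $\mathcal D_n$ lie over the $\mathbb Z_n$-orbits of level $k$ weights in the root lattice. For $n=5$ there are six orbits, with these representatives:

| $\Lambda$ | $0$ | $(1,0,0,1)$ | $(0,1,1,0)$ | $(2,0,0,2)$ | $(0,2,2,0)$ | $\rho$ |
|---|---|---|---|---|---|---|
| $h_\Lambda$ | $0$ | $1/2$ | $4/5$ | $6/5$ | $2$ | $3/2$ |
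| dim | $1$ | $5+2\sqrt5$ | $8+4\sqrt5$ | $8+4\sqrt5$ | $9+4\sqrt5$ | $5(5+2\sqrt5)$ |

For $n=2$ the representatives $0,2,4,6,8$ have conformal weights $0,\frac19,\frac13,\frac23,\frac{10}9$.

In both cases the fixed weight $k\rho/n$ gives $n$ objects $X_0,\dots,X_{n-1}$. They are permuted cyclically by a generator $\tau$ of the dual group $\mathbb Z_n$. Let $X_\infty$ be the object over the highest root. These $n+1$ objects are exactly those of conformal weight $n/(k+n)$ modulo $\mathbb Z$. The category $\mathcal D_n$ has no nontrivial invertible objects.

The group $PSU(n)$ acts on $B$, commutes with $\tau$, and fixes every simple object. An automorphism of $B$ that is trivial on $B_1$ is a power of $\tau$.

**Theorem 5.** There is a net with category $\mathcal D_n$ and a finite automorphism group acting doubly transitively on $\{X_\infty,X_0,\dots,X_{n-1}\}$.

We obtain automorphisms of an orbifold by showing that several of its extensions are isomorphic. This strategy is familiar from Frenkel–Lepowsky–Meurman triality and from work of Lam and Shimakura.

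### Spectral flow

We use Li's spectral flow by $-\rho/n$ [Li]. It turns modules of level $\ell$ into modules twisted by $g=\exp(2\pi i\rho/n)$. (Conventions may give $g^{-1}$, which is conjugate to $g$.) A vector of Cartan weight $\mu$ and conformal weight $h$ acquires

$$\text{Cartan weight }\ \mu-\ell\rho/n,\qquad\text{conformal weight }\ h-(\mu,\rho)/n+\ell/k .$$

Each affine Chevalley generator $f_0,\dots,f_{n-1}$ raises the new conformal weight by $1/n$. So the lowest space of the flow of $L_\ell(\Lambda)$ is the highest weight line. For $\ell=k$ its conformal weight is

$$\frac{n}{k+n}+\frac{|\Lambda-k\rho/n|^2}{2(k+n)} .\tag{2}$$

Since $|\omega_j|^2=2(\omega_j,\rho)/n$, all vertices of the alcove lie at distance $|\rho/n|$ from $\rho/n$. Hence every dominant $\Lambda$ of level $\ell$ satisfies

$$|\Lambda-\ell\rho/n|^2\le2\ell^2/k,\qquad\text{with equality for }\Lambda=\ell\omega_j.\tag{3}$$

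### Proof of Theorem 5

Let $E\cong\mathbb Z_n^2$ be the subgroup of $PSU(n)$ generated by the clock and shift matrices. Put $U=B^E$. It is unitary and strongly rational [CM], and $\operatorname{Rep}U$ is the equivariantization of the category of twisted $B$-modules [Mc].

**Step 1: the category of $U$.** Every $e\ne1$ in $E$ is conjugate to $g$. Spectral flow gives an invertible $e$-twisted module $B(e)$, and the simple $e$-twisted modules are the flows $X(e)=X\boxtimes B(e)$ of the simple $B$-modules [Li]. So $B(e)$ is the only invertible one, and it is $E$-stable.

The projective action of $E$ on $B(e)$ is commutative. Indeed, $e$ acts as a multiple of $\exp(\pm2\pi iL_0)$, and $E/\langle e\rangle$ is cyclic. Hence $B(e)$ is a sum of $n^2$ inequivalent invertible $U$-modules.

The invertible $U$-modules $U^a$ therefore form a group $A$ of order $n^4$. It contains $M_0=\hat E$, with $B=\bigoplus_{a\in M_0}U^a$ and $A/M_0=E$. Let $Q(a)$ be the conformal weight of $U^a$ modulo $\mathbb Z$.

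By (2) and (3), each $B(e)$ with $e\neq1$ has lowest conformal weight 1. So the quadratic form $Q$ takes values in $\frac1n\mathbb Z/\mathbb Z$. It is nondegenerate, because $M_0^\perp=M_0$ and $|A|=|M_0|^2$. Thus $A$ is the split quadratic space $\mathbb F_n^4$. Müger's decomposition theorem gives

$$\operatorname{Rep}U\simeq\mathcal C(A,Q)\boxtimes\mathcal D_n .$$

Every automorphism of $U$ preserves both factors, since they are the pointed part and its centralizer. Write $X^a=U^a\boxtimes X$. Then $X(e)$ is the sum of the $X^a$ with $a$ in the coset $e$.

The totally singular planes of $A$ form two rulings of $n+1$ planes each. Planes from different rulings meet in a line. For each such plane $M$, put

$$B_M=\bigoplus_{a\in M}U^a .$$

This is a unitary VOA with category $\mathcal D_n$. The dual group $\hat M$ acts on it with fixed algebra $U$, and fixes all its simple modules.

**Step 2: weight one spaces.** *We have $U_1=0$. For $a\ne0$, all conformal weights of $U^a$ are at least 1, and $\dim U^a_1=1$ if $Q(a)=0$.*

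For $a\in M_0$ this is the decomposition of $\mathfrak{sl}_n$ under $E$. Now let $e\ne1$. The lowest space $B(e)_1$ consists of $n$ lines, with distinct nonzero Cartan weights $k\omega_j-k\rho/n$. The group $E/\langle e\rangle$ acts on the Cartan subalgebra by powers of an $n$-cycle. It fixes no nonzero weight, so it permutes these lines freely. Thus $n$ different characters of $E$ occur in $B(e)_1$, each once. The coset $e$ contains exactly $n$ singular vectors, so the claim follows.

**Step 3: the Lie algebras.** *For each $M$, the Lie algebra $\mathfrak l_M=(B_M)_1$ is $\mathfrak{sl}_n$ at some level $k_M\le k$, and $\hat M$ acts on it as a conjugate of $E$.*

By unitarity $\mathfrak l_M$ is reductive. By Step 2 it has dimension $n^2-1$ and no nonzero $\hat M$-fixed vector. It is not abelian, for it would then generate a Heisenberg algebra of central charge $n^2-1>c$.

Let $\mathfrak s$ be a simple ideal. A finite cyclic group of automorphisms of a simple Lie algebra has a nonzero fixed vector. If the stabilizer of $\mathfrak s$ in $\hat M$ were cyclic, the sum of the translates of such a vector would be a nonzero $\hat M$-fixed vector. Hence all of $\hat M$ stabilizes $\mathfrak s$.

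It acts by inner automorphisms. For $n=2$ this holds because $\mathfrak s=\mathfrak{sl}_2$. For $n=5$ it holds because $|\operatorname{Out}\mathfrak s|$ divides 6.

Lift two generators of $\hat M$ to the simply connected group. If the lifts commuted, they would lie in a maximal torus and have fixed vectors. So their commutator is a central element of order $n$. For $n=5$ this forces $\mathfrak s=\mathfrak{sl}_{5m}$. By dimension, $\mathfrak l_M=\mathfrak s=\mathfrak{sl}_n$ in both cases. By the finite Stone–von Neumann theorem, the image of $\hat M$ is conjugate to $E$. The Sugawara central charge is at most $c$, so $k_M\le k$.

**Step 4: the levels.** *If $M\cap M'$ is a line $\lambda$, then $k_Mk_{M'}\ge k$, with equality when $M'=M_0$.*

Let $B_\lambda=\bigoplus_{b\in\lambda}U^b$ and $\mathfrak h=(B_\lambda)_1$. By Step 3, $\mathfrak h$ is a Cartan subalgebra of both $\mathfrak l_M$ and $\mathfrak l_{M'}$. Give it the bilinear form $u_{(1)}v$. For this form the roots of $\mathfrak l_M$ have squared length $2/k_M$.

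Take $a\in M\setminus\lambda$. The weight one space of the $B_\lambda$-module $\bigoplus_{b\in\lambda}U^{a+b}$ contains a root vector $v$ of $\mathfrak l_M$. This $B_\lambda$-module is induced from $U^a$, so it is also a submodule of

$$T=\bigoplus_{b\in M'}U^{a+b}.$$

Here $T$ is a $B_{M'}$-module twisted by a nontrivial element of $\hat M'$ that fixes $\mathfrak h$. As a twisted module for the affine algebra of $\mathfrak l_{M'}$, it is a direct sum of flows of integrable highest weight modules.

By Step 2, $v$ has the lowest conformal weight in $T$. So it is a sum of highest weight vectors, and its Cartan weight is $\Lambda-k_{M'}\rho/n$ for a dominant $\Lambda$ of level $k_{M'}$. Computing the length of this weight in two ways and using (3),

$$\frac2{k_M}=\frac{|\Lambda-k_{M'}\rho/n|^2}{k_{M'}}\le\frac{2k_{M'}}k .$$

If $M'=M_0$, then $T=B(e)$ and $\Lambda=k\omega_j$, so equality holds. This proves the claim.

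It follows that the planes in the ruling opposite to $M_0$ have level 1. Every plane in the ruling of $M_0$ meets these in lines, so it has level at least $k$. By Step 3 it has level exactly $k$.

**Step 5: new automorphisms.** *For each $M$ in the ruling of $M_0$, some automorphism of $U$ takes $M$ to $M_0$.*

The affine subalgebra of $B_M$ has central charge $c$, so it is conformal by unitarity. Since $\operatorname{Rep}B_M\simeq\mathcal D_n$, the étale algebra $B_M$ in $\mathcal C(\mathfrak{sl}_n,k)$ has dimension $n$.

Its summands have integral conformal weight. For $n=2$ only the simple currents qualify. For $n=5$, weights outside the root lattice have $|\Lambda|^2\notin\mathbb Z$ and do not qualify. The table then leaves only the simple currents and objects of dimension $9+4\sqrt5>5$. An invertible object occurs at most once in a connected étale algebra. So $B_M\cong B$.

By Step 3, we may choose the isomorphism so that $\hat M$ acts on $B_1$ as $E$. Each element of $\hat M$ then acts on $B$ as some $e\tau^j$. It fixes all simple modules, so $\tau^j=1$. Hence the isomorphism maps $U=B_M^{\hat M}$ onto $B^E=U$. Its restriction is the required automorphism.

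**Step 6: conclusion.** The group $\Gamma=\operatorname{Aut}U$ is finite. Indeed, the stabilizer of $M_0$ has finite index, and it lifts to the normalizer of $E$ in $\operatorname{Aut}B$, which is finite. Therefore $\Gamma$ acts unitarily [CKLW, Theorem 5.21]. It preserves levels, and hence each ruling.

Consider the set of $a\in A$ for which $X_\infty^a$ has a vector of conformal weight $n/(k+n)$. By (2), this set lies in $M_0$. The adjoint representation at the top of $X_\infty$ shows that it has at least $n^2-1$ elements. So it spans $M_0$, and an automorphism fixing $X_\infty$ must preserve $M_0$.

By Step 5, $\Gamma$ therefore moves $X_\infty$. It preserves twists and contains $\tau$. Hence it is doubly transitive on the $n+1$ objects.

Fix a plane $M'$ in the opposite ruling. The normalizer of $E$ in $PSU(n)$ acts on $E$ as $SL_2(\mathbb F_n)$. So it is transitive on the lines of $M_0$, and hence on the opposite ruling. It fixes every simple object of $\mathcal D_n$. Therefore the stabilizer of $M'$ in $\Gamma$ induces the same permutations of these objects as $\Gamma$ does. By (T1) and (T4), the net of $B_{M'}$ has the required property. ∎

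**Corollary 6.** The doubles of the $3^{\mathbb Z_2\times\mathbb Z_2}$ and 4442 subfactors are fully implemented.

*Proof.* Let $\mathcal F$ be the even part of $3^{\mathbb Z_2\times\mathbb Z_2}$. Xu [X2] proved
$$Z(\mathcal F)\simeq\mathcal D_5\boxtimes\mathcal C(\mathfrak{so}_{24},1),$$
and Grossman [G] proved $|\operatorname{Aut}^{\rm br}Z(\mathcal F)|=360$.

The second factor is the three-fermion category $\mathcal C(\mathfrak{so}_8,1)$. Triality acts on the net $\mathcal A(\mathfrak{so}_8,1)$ and induces $S_3$ on its sectors. A doubly transitive subgroup of $S_6$ has order divisible by 30. Its order is not 30, since every group of order 30 has an element of order 15. So Theorem 5 and triality induce at least $60\cdot6=360$ permutations of sectors. Thus $Z(\mathcal F)$ is fully implemented.

The even part of 4442 is $\mathcal F^{\mathbb Z_3}$, for an action cyclically permuting the three nontrivial invertible objects [I, G]. Its center is thus a gauging $X^{\mathbb Z_3}$ of $Z(\mathcal F)$. An object of $Z(\mathcal F)$ lying over the unit of $\mathcal F$ has trivial twist. So the three fermions lie over the three nontrivial invertible objects, and are also permuted cyclically.

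An invertible object of $X_s$ would force $s$ to fix all simple objects of $Z(\mathcal F)$. Hence there is none for $s\ne1$, and the pointed part of $X^{\mathbb Z_3}$ is exactly $\operatorname{Rep}\mathbb Z_3$. Every autoequivalence preserves it, so Corollary 4 applies. ∎

## 5. The second 2221 subfactor

The even part of a 2221 subfactor has three invertible objects and one more simple object $Y$, with $Y^2=\sum_{s\in\mathbb Z_3}s+3Y$. There are exactly two unitary categories with these fusion rules, and they are complex conjugate [EG1]. One has center $\mathcal C(\mathfrak g_2,3)\boxtimes\mathcal C(\mathfrak{sl}_3,1)$ [B].

The simple current of $\mathcal C(\mathfrak e_7,3)$ has conformal weight $9/4$, so it generates a semion category $\mathcal S$. Write $\mathcal C(\mathfrak e_7,3)=\mathcal G\boxtimes\mathcal S$.

**Proposition 7.** The other category has center $\mathcal G\boxtimes\mathcal C(\mathfrak e_6,1)$. It is realized by
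$$\big((\mathcal A(\mathfrak e_7,3)\otimes\mathcal A(\mathfrak e_7,1))\rtimes\mathbb Z_2\big)\otimes\mathcal A(\mathfrak e_6,1).$$

*Proof.* Put $d=(3+\sqrt{21})/2$, so that $d^2=3d+3$. The simple objects of $\mathcal G$ are the level 3 weights in the root lattice. Label them by their classical dimensions. The Casimir and quantum dimension formulas give:

| object | 1 | 133 | 1463 | 8645 | 1539 | 40755 |
|---|---|---|---|---|---|---|
| $h$ | $0$ | $6/7$ | $10/7$ | $12/7$ | $4/3$ | $2$ |
| dim | $1$ | $d$ | $d$ | $d$ | $d+2$ | $d+1$ |

Thus $\dim\mathcal G=3(d+2)^2$.

Lam and Shimakura [LS] constructed a holomorphic VOA that is a conformal extension of $E_{7,3}A_{5,1}$. So $\mathcal C(\mathfrak e_7,3)\boxtimes\mathcal C(\mathfrak{sl}_6,1)$ is Witt trivial. Comparing quadratic forms gives $\mathcal C(\mathfrak{sl}_6,1)\simeq\mathcal S^{\rm rev}\boxtimes\mathcal C(\mathfrak e_6,1)$. Hence $\mathcal G$ is Witt equivalent to $\mathcal C(\mathfrak{sl}_3,1)$.

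By (T5), there is a connected étale algebra $R$ with $\mathcal G_R^0\simeq\mathcal C(\mathfrak{sl}_3,1)$. It has dimension $d+2$ and trivial twist, so $R=\mathbf 1\oplus\mathbf{40755}$.

The unitary fusion category $\mathcal G_R$ has dimension $3(d+2)=3+d^2$ and contains three invertible objects. Since $133^2<40755$, the object $\mathbf{40755}$ does not occur in $\mathbf{133}\otimes\mathbf{133}$. So the free module $Y=\mathbf{133}\otimes R$ is simple, of dimension $d$. These four objects exhaust $\mathcal G_R$, and the stated fusion rules follow.

By (T5), $Z(\mathcal G_R)\simeq\mathcal G\boxtimes\mathcal C(\mathfrak e_6,1)$. Its twists of order 7 are $e^{2\pi im/7}$ with $m=3,5,6$. Those of $\mathcal C(\mathfrak g_2,3)\boxtimes\mathcal C(\mathfrak{sl}_3,1)$ have $m=1,2,4$. So $\mathcal G_R$ is the other category. Finally, $\mathcal C(\mathfrak e_7,1)\simeq\mathcal S^{\rm rev}$, so the displayed net has the required category. ∎

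## 6. Proof of Theorem 1

By Proposition 3 and (T2), full implementation implies the rest of (b). We go through the classification of finite depth subfactors of index at most $5\frac14$ [JMS, AMP]. To prove full implementation, it suffices to induce at least $|\operatorname{Aut}^{\rm br}Z(\mathcal F)|$ distinct permutations of sectors.

### Index less than 4

Edie-Michell [E1] computed the orders of the Brauer–Picard groups:

| subfactor | order |
|---|---|
| $A_{k+1}$, $k$ odd | 1 |
| $A_{k+1}$ with $k=2$ or $k\equiv0\bmod4$; $E_6$, $E_8$ and their conjugates | 2 |
| $A_{k+1}$ with $k\equiv2\bmod4$, $k\ge10$; $D_{2m}$ with $m\ne5$ | 4 |
| $A_7$ | 8 |
| $D_{10}$ | 36 |

Let $\mathcal A_k=\mathcal A(\mathfrak{sl}_2,k)$, with sectors $0,\dots,k$. Let $\tilde{\mathcal A}_k$ be Bischoff's net with the reverse braiding.

**Orders 1 and 2.** Use the nets of [B]. In each order 2 case the net is a $\mathbb Z_2$ simple current extension, and some sector centralizing the current is fixed by it. This sector is $(k/2,k/2)$ for $A_{k+1}$, $(5,\text{spinor})$ for $E_6$, and $(14,0)$ for $E_8$. By (T1), the dual automorphism permutes the sectors nontrivially.

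**$D_{2m}$, $m\ne5$.** The net in [B] is a tensor product of two such extensions. The two dual automorphisms give four permutations.

**$A_{k+1}$ with $k\equiv2\bmod4$, $k\ge10$.** Let $0,v,s,s'$ be the sectors of $\mathcal A(\mathfrak{so}_{16},1)$, and set
$$\mathcal A_k'=(\mathcal A_k\otimes\mathcal A(\mathfrak{so}_{16},1))\rtimes\langle(k,v)\rangle .$$
Its sectors are represented by $(j,0)$ for $j$ even and $(j,s)$ for $j$ odd. Since $\{0,s\}$ is Tannakian, these form a braided copy of $\mathcal C(\mathfrak{sl}_2,k)$. A reflection in $O(16)$ exchanges $s$ and $s'$. Its lift sends $j\mapsto k-j$ for odd $j$ and fixes even $j$.

Lift it further to $(\mathcal A_k'\otimes\tilde{\mathcal A}_k)\rtimes\langle(k,k)\rangle$, which realizes the double. It moves the orbit of $(1,1)$. The dual automorphism preserves every orbit and is nontrivial on sectors. So we get at least four permutations.

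**$A_7$.** Extend $\mathcal A_6\otimes\mathcal A_6\otimes\mathcal A(\mathfrak{so}_7,1)$ by $J=\langle(6,0,v),(0,6,v)\rangle$. The resulting category has dimension $(\dim\mathcal F)^2$. It is Witt trivial, by the conformal embeddings
$$SU(2)_6\times SU(2)_6\subset Spin(9)_1,\qquad Spin(9)_1\times Spin(7)_1\subset(E_8)_1 .$$
So it is $Z(\mathcal F')$ for some $\mathcal F'$ with $\dim\mathcal F'=\dim\mathcal F$.

The sectors $(j,0,0)$ with $j$ even form a copy of $\mathcal F$ in $Z(\mathcal F')$. The nontrivial ones have twists $i,-i,-1$, so they do not occur in the Lagrangian algebra. Hence the forgetful functor $\mathcal F\to\mathcal F'$ is fully faithful, and is an equivalence by dimension.

Let $\sigma$ be the spinor sector. The orbits of $(3,1,\sigma)$ and $(1,3,\sigma)$ have distinct stabilizers of order 2. So $\hat J$ acts faithfully on the four sectors over them. The flip of the two factors $\mathcal A_6$ exchanges these orbits. This gives at least eight permutations.

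**$D_{10}$.** The double is $\mathcal D_2\boxtimes\mathcal D_2^{\rm rev}$. Theorem 5 gives six permutations on the first factor. For the second we use a level-rank duality known from [MPS].

Write $\mathcal C(\mathfrak{so}_8,3)=\mathcal H\boxtimes\mathcal P$, where $\mathcal P$ is the three-fermion category of simple currents. The simple objects of $\mathcal H$ have conformal weights $0,\frac23,\frac43,\frac89,\frac89,\frac89$, and triality permutes the last three as $S_3$.

The conformal embedding $SU(2)_{16}\times Spin(8)_3\subset Spin(24)_1$ shows that $\mathcal H$ and $\mathcal D_2^{\rm rev}$ are Witt equivalent. Neither has a nontrivial simple object of trivial twist, so they are equivalent by (T5). The extension of $\mathcal A(\mathfrak{so}_8,3)\otimes\mathcal A(\mathfrak{so}_8,1)$ by the diagonal $\mathbb Z_2^2$ realizes $\mathcal H$, and diagonal triality lifts to it. Altogether we get 36 permutations.

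### Indices 4 and 5

All even parts at these indices are Morita equivalent to categories $\mathrm{Vec}_G^\omega$. So (a) follows from (T3).

### Index strictly between 4 and 5

Apart from the exclusions, there are three cases.

* *Haagerup.* The double is realized [H, DJX, Ar], and the Brauer–Picard group is trivial [GS].
* *3311.* The double is that of $A_{11}$ [B].
* *2221.* The two doubles are $\mathcal C(\mathfrak g_2,3)\boxtimes\mathcal C(\mathfrak{sl}_3,1)$ and its reverse, realized in Proposition 7. Autoequivalences preserve the pointed factor and its centralizer, and $\mathcal C(\mathfrak g_2,3)$ has no nontrivial ones [E2]. So the group has order 2. It is implemented by charge conjugation on the tensor factor $\mathcal A(\mathfrak{sl}_3,1)$ or $\mathcal A(\mathfrak e_6,1)$.

### Index above 5

Two subfactors have index $5.04892\ldots$. One has the same even part as $A_6$. The other has as even part the root lattice subcategory $\mathcal K\subset\mathcal C(\mathfrak{sl}_3,4)$.

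The category $\mathcal K$ is modular, with no nontrivial invertible objects and no proper nontrivial fusion subcategories. Its conformal weights $0,\frac37,\frac67,\frac67,\frac87$ show that $\mathcal K\not\simeq\mathcal K^{\rm rev}$. By uniqueness of the decomposition into simple factors [DMNO], autoequivalences of $\mathcal K\boxtimes\mathcal K^{\rm rev}$ preserve both factors. By [E2], $\operatorname{Aut}^{\rm br}\mathcal K$ has order 2 and is generated by charge conjugation.

By level-rank duality [OS], $\mathcal K^{\rm rev}$ is the root lattice subcategory of $\mathcal C(\mathfrak{sl}_4,3)$. So $\mathcal K$ and $\mathcal K^{\rm rev}$ are realized by
$$(\mathcal A(\mathfrak{sl}_3,4)\otimes\mathcal A(\mathfrak e_6,1))\rtimes\mathbb Z_3,\qquad(\mathcal A(\mathfrak{sl}_4,3)\otimes\mathcal A(\mathfrak{so}_{14},1))\rtimes\mathbb Z_4 .$$
Charge conjugation lifts to each.

The remaining subfactors have index $3+\sqrt5$.

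* The first fish is $A_3\otimes A_4$. The two factors of its double are the pointed part and its centralizer. So this case follows from $A_3$ and $A_4$.
* The second fish has the double of $A_9$ [X2].
* The subfactors $3^{\mathbb Z_2\times\mathbb Z_2}$ and 4442 are covered by Corollary 6.

This exhausts the classification. ∎

## 7. Proof of Theorem 2

A fusion category of dimension $p^aq^b$ is solvable [ENO2]. By Natale [N], the condensation of a solvable modular category by a maximal Tannakian subcategory is pointed, or pointed times Ising. In odd dimension there is no Ising factor. So our category is a $G$-gauging of the pointed category of a metric group $A$, with $|G|^2|A|=p^aq^b$.

Braided autoequivalences of a pointed modular category are the isometries of its metric group. By Proposition 3, it suffices to implement the action of $G$ on every metric $G$-module $A$ of order $p^iq^j$.

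**Reduction to Witt classes.** Implemented modules are closed under three operations:

* orthogonal sums;
* $A\mapsto I^\perp/I$ for invariant isotropic $I$, by (T1);
* induction from subgroups, using tensor powers of a net and permutations of the factors.

A module with an invariant Lagrangian subgroup is implemented, by Corollary 4 with $\mathcal C=\mathrm{Vec}$.

Write $\bar A$ for $A$ with the negated form. Suppose $A'$ is implemented and is Witt equivalent to $A$, meaning that $A\oplus\bar A'$ has an invariant Lagrangian subgroup. Then $(A\oplus\bar A')\oplus A'$ is implemented. So is its reduction $A$ by the diagonal of $\bar A'\oplus A'$.

Thus implementation depends only on the Witt class. The Witt group of these modules is finite and generated by simple modules, so the implemented classes form a subgroup. It contains all classes with trivial action. Indeed, every metric group is the discriminant form of a positive definite even lattice, and lattice nets realize their discriminant forms [DX].

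**Reduction to cyclic groups.** The argument follows the pattern of Dress induction. Let $V$ be a nontrivial simple metric module, say of characteristic $p$. A group of odd order has no nontrivial real irreducible Brauer character. So the adjoint involution on the finite field $\operatorname{End}_G(V)$ is nontrivial. The norm onto its fixed field is surjective. Hence the invariant form on $V$ is unique up to isometry, and $2[V]=0$.

Modulo classes with trivial action, a Witt class is therefore determined by the parities of the multiplicities of its nontrivial self-dual composition factors.

Artin's induction theorem gives $|G|\cdot1=\sum_Cm_C\operatorname{Ind}_C^G1$, with $C$ cyclic and $m_C\in\mathbb Z$. Multiply by the Brauer character of $V$. Since $|G|$ is odd,
$$[V]\equiv\sum_Cm_C\,[\operatorname{Ind}_C^G\operatorname{Res}_CV]$$
modulo classes with trivial action. So we may assume that $G$ is cyclic and $V$ is simple, faithful and nontrivial. Then $p\nmid|G|$, so $|G|=q^m$.

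**The cyclic case.** Let $K=\mathbb Q(\zeta_{q^m})$, with ring of integers $\mathcal O$, different $\mathfrak d$ and real subfield $K^+$. Then $V=\mathcal O/\mathfrak p$ with $\bar{\mathfrak p}=\mathfrak p$. The prime $\mathfrak p$ is unramified, so it is extended from $K^+$.

The extension $K/K^+$ is ramified above $q$. By class field theory, the norm from the class group of $K$ to the narrow class group of $K^+$ is onto. Thus $\mathfrak p=\xi\,\mathfrak a\bar{\mathfrak a}$ for a fractional ideal $\mathfrak a$ and a totally positive $\xi\in K^+$.

Give $L=\mathfrak a$ the form $\operatorname{Tr}_{K/\mathbb Q}(\xi x\bar y)$. This is a positive definite even lattice with a $G$-action, and
$$L^*/L\cong\mathcal O/\mathfrak p\mathfrak d\cong V\oplus\mathcal O/\mathfrak d .$$
The isometries of $L$ lift to a finite automorphism group of the lattice net [DX], so $L^*/L$ is implemented. The summand $\mathcal O/\mathfrak d$ is a $q$-group acted on by a $q$-group, so all its composition factors are trivial. Its Witt class is therefore implemented, and hence so is $V$. ∎
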